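# Accessing linearly-polarised gluons at all quarkonium-pair masses using the decay muons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $J/\psi$- or $\Upsilon$-pair production, the coefficient $F_4$ of the double gluon-helicity flip is known to reach its upper limit $F_1$ at Born order, for very large pair masses and zero rapidity separation $\Delta y$. It vanishes at threshold, close to which the LHCb data lie. We show that this loss comes from the sum over the quarkonium spins and can be undone with the decay muons. At $\Delta y=0$, a muon-weighted $\cos4\phi$ asymmetry saturates the limit exactly, for every mass and to all orders in the hard amplitude. At Born order, a second weight turns $F_4$ into a coefficient larger than $0.8F_1$ for all masses and all $|\Delta y|\le1$. We also find an unweighted correlation of the muon azimuths with analysing power $1/4$ at threshold, and a moment which separates the gluon polarisations of the two protons.

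## 1. Introduction

Gluons with nonzero transverse momentum can be linearly polarised inside an unpolarised proton. The corresponding transverse-momentum-dependent distribution (TMD), $h_1^{\perp g}$ [1], is still essentially unmeasured. Lansberg, Pisano, Scarpa and Schlegel [2] proposed to extract it from the production of a pair of vector quarkonia $\mathcal Q$. Their central result is that the Born coefficient $F_4$ of the $\cos4\phi$ modulation tends to the unpolarised one, $F_1$, when $M_{\mathcal{QQ}}\gg M_{\mathcal Q}$ and $\cos\theta_{\rm CS}\to0$.

TMD evolution has since been included [3,4], the quark channel has been computed [5], and $f_1^g$ has been fitted at NNLL accuracy [6]. LHCb has measured $\langle\cos4\phi\rangle=-0.087\pm0.052\pm0.013$ [7]. The gluon analyses all rest on the spin-summed coefficients of Ref. [2]. However, $F_4$ vanishes at threshold and changes sign near $\cos\theta_{\rm CS}=0.3$. At the mean LHCb mass, 8.2 GeV, $F_4/F_1$ is only 0.08 for $\cos\theta_{\rm CS}=0$.

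In this Letter, we remove these limitations by keeping the quarkonium spins. Two known ideas are involved. One is Bohr's relation between reflection symmetry and polarisations [8]. The other is the observation by Harland-Lang, Khoze and Ryskin [9], made for exclusive production, that $gg\to J/\psi J/\psi$ is dominated by $|J_z|=2$ gluon pairs both at threshold and at high energy. Polarised di-$J/\psi$ yields for unpolarised gluons were computed in Ref. [10], and the effect of linearly-polarised gluons on open heavy-quark spin correlations was studied in Ref. [11]. To our knowledge, the observables and bounds below are new.

## 2. TMD factorisation with polarised quarkonia

Like Refs. [2–4,6], we assume leading-power TMD factorisation for the single-parton scattering $gg\to\mathcal{QQ}$ with colour-singlet quarkonia. The hard function is then the product of an infrared-subtracted amplitude and its conjugate. By "all orders" we mean all orders in this amplitude.

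We work in the Collins–Soper (CS) frame of the pair, with $\hat z$ along gluon 1 and $\hat x$ along the transverse momentum $P_T$ of $\mathcal Q_1$. The azimuth of $\hat x$, measured from the pair transverse momentum $\boldsymbol q_T$, is $\phi\equiv\phi_{\rm CS}$. With $M_T^2=M_{\mathcal Q}^2+P_T^2$, we define

$$
z=\tanh\frac{\Delta y}{2},\quad r=\frac{M_{\mathcal Q}}{M_T},\quad \nu=\frac{P_T}{M_T},\quad h=1+z^2,\quad \kappa=\frac{r^2h}{1-z^2}=r^2\cosh\Delta y. \tag{1}
$$

The variables of Ref. [2] are given by $\alpha=2M_{\mathcal Q}/M_{\mathcal{QQ}}=r\sqrt{1-z^2}$ and $z=\sqrt{1-\alpha^2}\cos\theta_{\rm CS}$.

Each quarkonium is brought to rest by a boost along $\hat z$ followed by a boost along $\hat x$. In these frames, the two polarisation vectors have Cartesian components $(X,Y,Z)$ and $(X',Y',Z')$. For transverse gluon polarisations $\boldsymbol a$ and $\boldsymbol b$, the most general amplitude is

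$$
\mathcal M=S\,\boldsymbol a\!\cdot\!\boldsymbol b+P\,(a_xb_y-a_yb_x)+T_1(a_xb_x-a_yb_y)+T_2(a_xb_y+a_yb_x). \tag{2}
$$

Here $S,P$ (with $J_z=0$) and $T_1,T_2$ (with $|J_z|=2$) are vectors in the nine-dimensional spin space of the pair.

Gluon $i$ is polarised along $\boldsymbol k_{iT}$ with degree $p_i=\boldsymbol k_{iT}^2h_1^{\perp g}/(2M_p^2f_1^g)$. Let $\psi_i$ be the azimuth of $\boldsymbol k_{iT}$ from $\boldsymbol q_T$, and let a bar denote the average over $\boldsymbol k_{iT}$ at fixed $\boldsymbol q_T$ with weight $f_1^gf_1^g$. The TMDs then enter through

$$
c_2=\overline{p_1p_2\cos2(\psi_1-\psi_2)},\qquad c_4=\overline{p_1p_2\cos2(\psi_1+\psi_2)},\qquad d_i=\overline{p_i\cos2\psi_i}. \tag{3}
$$

In the notation of Ref. [2], $c_n=\mathcal C[w_nh_1^{\perp g}h_1^{\perp g}]/\mathcal C[f_1^gf_1^g]$, while $-d_1$ and $-d_2$ are the analogous ratios with $w_3'$ and $w_3$.

To obtain the spin density matrix, we take $\boldsymbol a$ and $\boldsymbol b$ at azimuths $\chi_i=\psi_i-\phi$, so that

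$$
\mathcal M=S\cos(\chi_1-\chi_2)-P\sin(\chi_1-\chi_2)+T_1\cos(\chi_1+\chi_2)+T_2\sin(\chi_1+\chi_2).
$$

Partial polarisation multiplies each harmonic $e^{\pm2i\chi_i}$ of $|\mathcal M\rangle\langle\mathcal M|$ by $p_i$. Terms odd in the $\psi_i$ vanish in the convolution. Writing $\{V\}=|V\rangle\langle V|$ and $\{V,W\}=|V\rangle\langle W|+|W\rangle\langle V|$, we find, up to an overall factor,

$$
\begin{aligned}
\varrho={}&\{S\}+\{P\}+\{T_1\}+\{T_2\}+c_2\big(\{S\}-\{P\}\big)\\
&+(d_1+d_2)\big[\cos2\phi\,\{S,T_1\}-\sin2\phi\,\{S,T_2\}\big]\\
&+(d_1-d_2)\big[\cos2\phi\,\{P,T_2\}+\sin2\phi\,\{P,T_1\}\big]\\
&+c_4\big[\cos4\phi\,\big(\{T_1\}-\{T_2\}\big)-\sin4\phi\,\{T_1,T_2\}\big].
\end{aligned}\tag{4}
$$

The trace of $\varrho$ is the cross section of Ref. [2], with

$$
F_1=|S|^2+|P|^2+|T_1|^2+|T_2|^2,\qquad F_2=|S|^2-|P|^2,\qquad F_4=|T_1|^2-|T_2|^2. \tag{5}
$$

We denote its azimuthal average by $\Sigma=F_1+c_2F_2$.

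Neglecting the muon mass, the direction $\boldsymbol\ell$ of the $\mu^+$ in a quarkonium rest frame is distributed as $\frac3{8\pi}(\delta_{jk}-\ell_j\ell_k)\varrho_{jk}$. Hence $\langle\ell_j^2\rangle=(2-\varrho_{jj})/5$ for a normalised $\varrho$, with no sum over $j$. Weighting the events by $2-5\ell_j^2$ thus projects that quarkonium on the polarisation $j$.

## 3. Di-$\mathcal Q$ production & reflection symmetry

The reflection $y\to-y$ leaves all momenta unchanged. By parity, the amplitude vanishes unless an even number of the four polarisations point along $\hat y$. With $R={\rm diag}(1,-1,1)\otimes{\rm diag}(1,-1,1)$, this means

$$
RS=S,\qquad RT_1=T_1,\qquad RP=-P,\qquad RT_2=-T_2. \tag{6}
$$

The two terms which cancel in $F_4$ therefore populate orthogonal final states, which the muons can distinguish. Indeed, $R$ corresponds to the event weight $w_R=(10\ell_{1y}^2-3)(10\ell_{2y}^2-3)$. Taking the trace of $R\varrho$ gives

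$$
2\langle w_R\cos4\phi\rangle=c_4\,\frac{\tilde F_4}{\Sigma},\qquad \tilde F_4=|T_1|^2+|T_2|^2 .
$$

In the same way, $F_2$ is replaced by $\tilde F_2=|S|^2+|P|^2$. To all orders and at every phase-space point, we thus have

$$
\tilde F_4\ge|F_4|,\qquad \tilde F_2+\tilde F_4=F_1 . \tag{7}
$$

This is optimal, since any spin operator $O$ with $\|O\|\le1$ obeys $|\langle T_1|O|T_1\rangle-\langle T_2|O|T_2\rangle|\le\tilde F_4$.

At $\Delta y=0$ there is one more symmetry. The rotation by $\pi$ about $\hat x$ exchanges the gluons, leaves both quarkonium momenta unchanged, and reverses the $y$ and $z$ components of the polarisations. It sends $\boldsymbol a\to(b_x,-b_y)$ and $\boldsymbol b\to(a_x,-a_y)$, which leaves $a_xb_y-a_yb_x$ invariant. The states $|xy\rangle$ and $|yx\rangle$ are odd under this rotation. As the colour factor $\delta^{ab}$ is symmetric, Bose symmetry implies that $P$ has no component along them. By Eq. (6), neither have $S$ and $T_1$.

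Only $T_2$ feeds these two states, and their yield is proportional to $1-c_4\cos4\phi$. With $w_{xy}=(2-5\ell_{1x}^2)(2-5\ell_{2y}^2)+(x\leftrightarrow y)$, we obtain

$$
\boxed{\;\frac{2\langle w_{xy}\cos4\phi\rangle}{\langle w_{xy}\rangle}\bigg|_{\Delta y=0}=-\frac{\mathcal C[w_4h_1^{\perp g}h_1^{\perp g}]}{\mathcal C[f_1^gf_1^g]}\;} \tag{8}
$$

whenever $\langle w_{xy}\rangle\neq0$. No short-distance coefficient is left. The saturation found in Ref. [2] for $M_{\mathcal{QQ}}\to\infty$ at Born order thus holds, in this polarisation channel, for every mass and to all orders. Since only symmetries were used, Eq. (8) is also unaffected by resonant contributions to the $gg\to\mathcal{QQ}$ amplitude.

## 4. The short-distance coefficients at Born order

The complete Born amplitude is derived in Appendix A. Let $\Lambda=XX'+YY'-ZZ'$, $(XY)_\pm=XY'\pm YX'$, and likewise for the other pairs. With $A=8-\kappa$, $B=18-\kappa$, $C=9-\kappa$ and $E=18z^2-\kappa h/2$, it reads

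$$
\begin{aligned}
S&=r^2(9z^2-\kappa h/2)\,\Lambda-\kappa(\nu^2YY'+ZZ')-r\nu zC\,(XZ)_+,\\
P&=rzC\,(XY)_-+\kappa\nu\,(ZY)_-,\\
T_1&=A\,(XX'-r^2YY')-\nu^2E\,\Lambda-r\nu zB\,(XZ)_+,\\
T_2&=rA\,(XY)_+-\nu zB\,(ZY)_+ .
\end{aligned}\tag{9}
$$

Summing the squares of the components gives

$$
\begin{aligned}
F_2&=r^4\big[81z^2(3z^2-2)+27r^2z^2h+\tfrac34r^4h^2\big],\\
F_4&=\nu^4\beta_4,\qquad \beta_4=64-936z^2+972z^4-(8-54z^2)r^2h+\tfrac34r^4h^2,\\
\tilde F_2&=F_2+4r^2z^2C^2+4\kappa^2\nu^2,\\
\tilde F_4&=F_4+4r^2A^2+4\nu^2z^2B^2 .
\end{aligned}\tag{10}
$$

Since $\langle P|T_2\rangle=0$, the single-flip coefficients are

$$
F_3=F_3'=-2\langle S|T_1\rangle=-2r^2\nu^2\big[396z^2-486z^4+(4-\tfrac{81}2z^2)r^2h-\tfrac34r^4h^2\big].
$$

As a check, we multiply $F_1=\tilde F_2+\tilde F_4$, $F_2$, $F_3$ and $F_4$ by $4\mathcal N/(M_{\mathcal{QQ}}^4M_{\mathcal Q}^2)$, with $\mathcal N$ as in Ref. [2]. Their expansion in $\cos^2\theta_{\rm CS}$ reproduces all 25 polynomials $f_{i,n}$ of that paper.

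Eq. (10) explains the threshold zero. There, $|T_1|^2=|T_2|^2=98$ and $F_1=787/4$. The two double-flip terms make up $784/787$ of the yield, but cancel exactly in $F_4$. They add up in $\tilde F_4$, and half of all pairs belong to the channel used in Eq. (8).

More generally, we prove in Appendix B that, **for all $M_{\mathcal{QQ}}$**,

$$
\boxed{\;\tilde F_4>0.99\,F_1\quad(\Delta y=0),\qquad\quad \tilde F_4>0.8\,F_1\quad(|\Delta y|\le1)\;} \tag{11}
$$

The second region is the one recommended in Ref. [2] to limit double-parton scatterings. In addition, for $r\to0$ at fixed $\Delta y$, one has $\tilde F_2\to0$ and $\tilde F_4\to4(16+90z^2+243z^4)$. At large mass, $\tilde F_4/F_1$ therefore tends to 1 at every angle, including the node of $F_4$.

## 5. Azimuthal dependences of the muons

The weight $w_R$ is noisy, with $\langle w_R^2\rangle=81$ for isotropic decays. Eq. (11) alone thus does not establish a statistical gain. We now show that there is one.

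Let $\Phi_i$ be the azimuth of the $\mu^+$ in the rest frame of $\mathcal Q_i$, measured from $\boldsymbol q_T$. It equals $\phi+\varphi_i$, where $\varphi_i$ is measured from $\hat x$. With $\eta=(1,i,0)$, one has

$$
\frac3{8\pi}\int d\Omega_\ell\,(\delta_{jk}-\ell_j\ell_k)\,e^{2i\varphi}=-\tfrac14\eta_j\eta_k. \tag{12}
$$

The Born amplitudes are real, so the last line of Eq. (4) equals $c_4\,{\rm Re}[e^{-4i\phi}\,U\otimes U]$ with $U=T_1-iT_2$. It is the only term which survives the weight $e^{2i(\Phi_1+\Phi_2)}$. Eq. (9) gives $\eta_j\eta_kU_{jk}=A(1+r)^2$, and hence

$$
\boxed{\;2\langle\cos2(\Phi_1+\Phi_2)\rangle=c_4\,\frac{G_4}{\Sigma},\qquad G_4=\frac{(8-\kappa)^2(1+r)^4}{16}\;} \tag{13}
$$

This is to be compared with $2\langle\cos4\phi\rangle=c_4F_4/\Sigma$. Both moments measure the same $c_4$. Both are plain cosine averages, with the same statistical error $\sqrt{2/N}$ for $N$ events and weak polarisation. The gain is therefore $G_4/|F_4|$, whatever the TMDs and their evolution. For $|\Delta y|\le1$, Appendix B gives

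$$
\frac{G_4}{|F_4|}\ge\frac1{36}\left(\frac{M_T+M_{\mathcal Q}}{M_T-M_{\mathcal Q}}\right)^2 . \tag{14}
$$

The new moment is thus the more sensitive one at least for $P_T<0.97M_{\mathcal Q}$, that is 3 GeV for the $J/\psi$. The gain grows without bound towards threshold, where $G_4/F_1=196/787$.

Table 1 lists some values. At $\Delta y=0$, the number of events needed for a given precision on $c_4$ drops by a factor of about 8 at 8.3 GeV and about 400 at 6.9 GeV. Unlike $F_4$, $G_4$ keeps its sign in $|\Delta y|\le1$, so that no cancellation occurs in a wide bin.

| $\Delta y$ | $r$ | $M_{\psi\psi}$ (GeV) | $F_4/F_1$ | $\tilde F_4/F_1$ | $G_4/F_1$ | $G_3/F_1$ |
|---|---|---|---|---|---|---|
| 0 | 1 | 6.2 | 0 | 0.996 | 0.25 | 0 |
| 0 | 0.9 | 6.9 | 0.012 | 0.995 | 0.25 | 0 |
| 0 | 0.75 | 8.3 | 0.084 | 0.995 | 0.24 | 0 |
| 0 | 0.5 | 12.4 | 0.37 | 0.998 | 0.20 | 0 |
| 0.96 | 1 | 6.9 | 0 | 0.85 | 0.21 | 0.44 |
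| 0.96 | 0.9 | 7.7 | −0.013 | 0.87 | 0.17 | 0.34 |
| 0.96 | 0.75 | 9.2 | −0.069 | 0.89 | 0.13 | 0.24 |
| 0.96 | 0.5 | 13.9 | −0.22 | 0.93 | 0.09 | 0.14 |

*Table 1. Values of Eqs. (10), (13) and (16) for $z^2=0$ and $z^2=1/5$.*

**The full four-muon distribution has no blind spot.** Let $\mathcal I$ be its Fisher information on $c_4$ per event, at vanishing gluon polarisation. We define the effective analysing power as $a_{\rm eff}=\sqrt{2\mathcal I}$, which equals $|a|$ for a distribution $1+a\,c_4\cos4\phi$.

Put $\Pi^{(i)}_{jk}=\delta_{jk}-\ell_{ij}\ell_{ik}$. With respect to the uniform measure on $(\phi,\boldsymbol\ell_1,\boldsymbol\ell_2)$, the normalised distribution is $W_0+c_4W_4$, where

$$
W_0\le\frac94,\qquad W_4=\frac{9}{4F_1}{\rm Re}\,[e^{-4i\phi}Q],\qquad Q=U_{jj'}U_{kk'}\Pi^{(1)}_{jk}\Pi^{(2)}_{j'k'} .
$$

The bound on $W_0$ holds because $\Pi^{(1)}\otimes\Pi^{(2)}$ is a projector. Denoting the uniform average by $\langle\cdot\rangle_0$, we get $\mathcal I=\langle W_4^2/W_0\rangle_0\ge\frac98\langle|Q|^2\rangle_0/F_1^2$.

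Next,

$$
\langle\Pi_{jk}\Pi_{lm}\rangle_0=\tfrac25\delta_{jk}\delta_{lm}+\tfrac1{15}(\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl})
$$

is, as an operator, at least $\frac2{15}$ times the projector on symmetric matrices. Applying this to both decays,

$$
\langle|Q|^2\rangle_0\ge\left(\tfrac2{15}\right)^2\tfrac12\big[({\rm tr}\,UU^\dagger)^2+{\rm tr}\,(UU^\dagger UU^\dagger)\big]\ge\left(\tfrac2{15}\right)^2\tfrac23\,\tilde F_4^2 .
$$

The last step uses ${\rm tr}\,UU^\dagger=\tilde F_4$ and the Cauchy–Schwarz inequality for a $3\times3$ matrix. With Eq. (11), we conclude that

$$
a_{\rm eff}\ge\frac15\sqrt{\frac23}\;\frac{\tilde F_4}{F_1}>0.13\qquad\text{for all masses and }|\Delta y|\le1. \tag{15}
$$

This is a conservative floor. Integrating over angles cannot increase $\mathcal I$, so $a_{\rm eff}$ is also at least $G_4/F_1$ and $|F_4|/F_1$.

**The muons also separate the two protons.** Because $F_3=F_3'$, the usual $\langle\cos2\phi\rangle$ only measures $d_1+d_2$. The third line of Eq. (4) equals $(d_1-d_2)\,{\rm Re}[e^{-2i\phi}\,i(P\otimes U+U\otimes P)]$. Under the exchange of the two spin indices, $S$ and $U$ are symmetric and $P$ is antisymmetric. Only this line therefore contributes to $\langle\cos2\Phi_1-\cos2\Phi_2\rangle$.

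Contracting the first spin index with $\eta$ gives

$$
\begin{aligned}
i\eta P&=rzC\,(X'+iY')+\kappa\nu Z',\\
\eta U&=A(1+r)(X'-irY')-\nu^2E\,(X'+iY')-\nu zB(1+r)Z' .
\end{aligned}
$$

By Eq. (12), the moment is fixed by their bilinear product $G_3$:

$$
2\langle\cos2\Phi_1-\cos2\Phi_2\rangle=-(d_1-d_2)\frac{G_3}{\Sigma},\qquad G_3=z(1+r)\big[r(1+r)AC-\kappa\nu^2B\big]. \tag{16}
$$

Here $\mathcal Q_1$ is chosen as the more forward quarkonium. This observable is linear in $h_1^{\perp g}$. Together with $\langle\cos2\phi\rangle$, it determines $d_1$ and $d_2$ separately. This is of interest at LHCb, where $x_1$ and $x_2$ differ by orders of magnitude.

## 6. Conclusions

The sensitivity of quarkonium pairs to $h_1^{\perp g}$ is not confined to large masses. At $\Delta y=0$, Eq. (8) gives the ratio of TMD convolutions with unit coefficient, at any mass and to all orders. At Born order, the spin-weighted double-flip coefficient exceeds 80% of its upper limit throughout $|\Delta y|\le1$. Near threshold, $\langle\cos2(\Phi_1+\Phi_2)\rangle$ is a much more sensitive probe than $\langle\cos4\phi\rangle$, and it needs only the four muon momenta which are already recorded.

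All these results assume TMD factorisation, for which a complete derivation has been announced in Ref. [6], and they receive power corrections in $q_T/M_{\mathcal{QQ}}$. Eqs. (9)–(11) and (13)–(16) hold at Born order. The statistical comparisons assume full muon acceptance. An experimental analysis will also have to treat acceptance, feed-down and double-parton scatterings, which we have not modelled.

## Appendix A. The Born amplitude

We set $M_{\mathcal{QQ}}=4$, so that the gluon momenta are $2n$ and $2\bar n$, with $n,\bar n=(1,0,0,\pm1)$. The quark and the antiquark of $\mathcal Q_1$ each carry $p=(1,\nu\sigma,0,z)$, and those of $\mathcal Q_2$ carry $p'=n+\bar n-p$. Here $u=p\cdot n=1-z$, $w=p\cdot\bar n=1+z$ and $\sigma^2=uw$. The quark mass is $m=r\sigma$.

Products of four-vectors are Minkowskian, with $v_a\equiv v\cdot a$, $\hat v\equiv\gamma\cdot v$ and ${\rm tr}\equiv\frac14{\rm Tr}$. The quarkonium polarisations are $e$ and $e'$, and the spin projectors are $\Gamma=\hat e(\hat p+m)$ and $\Gamma'=\hat e'(\hat p'+m)$. We also define

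$$
[vv']=e_ve'_{v'}-e_{v'}e'_v,\qquad \tau^{\mu\nu}=a^\mu b^\nu+b^\mu a^\nu-(a\cdot b)g_T^{\mu\nu},\qquad \tau(v,v')=v_\mu\tau^{\mu\nu}v'_\nu .
$$

The operation $1\leftrightarrow2$ means $n\leftrightarrow\bar n$, $a\leftrightarrow b$, $u\leftrightarrow w$.

**Colour.** A quark line closing on a single $\mathcal Q$ would need three gluons. Every diagram therefore has one quark loop, made of two lines joined by a gluon. We treat the incoming gluons as a background and use the background Feynman gauge [12] for the exchanged one.

The singlet projection removes the commutator of the two background fields. As for $\gamma\gamma\to$ two mesons [13], we can then assign abelian charges $q_1$ and $q_2$ to the quarks of $\mathcal Q_1$ and $\mathcal Q_2$, and $q=q_1-q_2$ to the exchanged gluon. The colour traces amount to $q_i^2\to C_F$ and $q_1q_2\to C_F-C_A/2$. Up to a common factor, this gives $q_i^2\to8$, $q_1q_2\to-1$ and $q^2\to18$.

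**Building blocks.** Each diagram has the form ${\rm tr}[\Gamma\gamma_\mu\Gamma'\gamma_\nu]G^{\mu\nu}$, with dressed projectors and a dressed propagator $G$. Absorbing gluon 1 on the quark of $\mathcal Q_1$ multiplies $\Gamma$ on the right by $L_1$. Absorbing it on the antiquark multiplies $\Gamma$ on the left by $\bar L_1$. Absorbing both gluons on the quark gives $L_{12}$. By the Dirac equation,

$$
L_1=-\frac{p_a+\hat n\hat a}{2u},\qquad \bar L_1=\frac{p_a-\hat n\hat a}{2u},\qquad 
L_{12}=-\frac18\Big[\frac{(p_a+\hat n\hat a)(p_b+\hat{\bar n}\hat b)}{u}+a\cdot b\Big]+(1\leftrightarrow2).
$$

The propagator $G$ is the inverse of $\pi^2g^{\mu\nu}+2[\pi^\mu,\pi^\nu]$, where $\pi=i\partial-q\mathcal A$ and $\mathcal A$ is the background field. The exchanged momenta are $\pm(n+\bar n)$ or $\pm(n-\bar n)$. They have virtuality $\pm4$ and are orthogonal to $a$ and $b$. With zero, one and two insertions, $G^{\mu\nu}$ is therefore

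$$
\pm\tfrac14g^{\mu\nu},\qquad -\tfrac q4(n^\mu a^\nu-a^\mu n^\nu),\qquad q^2\big[\tfrac38(a\cdot b)g^{\mu\nu}+\tfrac12\tau^{\mu\nu}\big].
$$

In the first case, the upper sign applies when both gluons attach to the same quark line.

**(i) Both gluons on one quarkonium.** Using $\gamma^\mu\Gamma'\gamma_\mu=-2m\hat e'$ and charge conjugation, the coefficient of $q_1^2$ is

$$
\mathcal M_1=m^2\,{\rm tr}[\bar L_1\hat eL_2\hat e'-\hat eL_{12}\hat e'].
$$

The terms containing $p_a$ or $p_b$ cancel. The remaining traces are

$$
{\rm tr}[\hat n\hat a\hat e\hat{\bar n}\hat b\hat e']=2\tau(e,e'),\qquad 
{\rm tr}[\hat e'\hat e\hat n\hat a\hat{\bar n}\hat b]=-(a\cdot b)(2e\cdot e'+[n\bar n])-2[ab].
$$

Hence

$$
\mathcal M_1=\tfrac{r^2}4\big\{2\tau(e,e')-h\,(a\cdot b)(e\cdot e')-2z[ab]-z(a\cdot b)[n\bar n]\big\}.
$$

This is symmetric in the two quarkonia, so it is also the coefficient of $q_2^2$.

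**(ii) One gluon on each quarkonium.** Because of the sign of the propagator, the dressed projector appears as $\bar L_1\Gamma-\Gamma L_1$. Only its vector part survives $\gamma^\mu\cdots\gamma_\mu$, and this part is $(m/u)(p_a\hat e+e_n\hat a-e_a\hat n)$. The coefficient of $q_1q_2$ is then

$$
\mathcal M_2=\frac{m^2}{2u^2}\big\{-p_ap_b\,e\cdot e'-p_a[\bar nb]-p_b[na]+(a\cdot b)e_ne'_{\bar n}+2e_ae'_b\big\}+(1\leftrightarrow2).
$$

**(iii) One gluon on a quarkonium and one on the exchange.** The dressed projector is now $\bar L_1\Gamma+\Gamma L_1=-(\Gamma\hat n\hat a+\hat n\hat a\Gamma)/2u$. Its trace with $\hat{\bar n}\Gamma'\hat b-\hat b\Gamma'\hat{\bar n}$ is

$$
K=\frac2u\big[m^2D+\tau(ue-e_np,\;ue'-e'_{\bar n}p')\big],\qquad D=(a\cdot b)(e_{\bar n}e'_n-2e\cdot e')+2e_be'_a .
$$

The two terms come from the vector and bivector parts of the projectors. Summing over both quarkonia and both gluons gives $-\frac14q^2[K+(1\leftrightarrow2)]$.

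**(iv) Both gluons on the exchange.** Using $p\cdot p'=2-m^2$, the trace with undressed projectors is

$$
q^2\big\{-\tfrac34m^2(a\cdot b)(e\cdot e')+2\tau(e,e')+(e'\cdot p)\tau(e,p)-(e\cdot p')\tau(p,e')-(e\cdot e')\tau(p,p)\big\}.
$$

Classes (iii) and (iv) add up to $q^2\mathcal M_3$, where

$$
\begin{aligned}
\mathcal M_3={}&-\frac{m^2}{2}\Big[\frac Du+(1\leftrightarrow2)\Big]-\frac34m^2(a\cdot b)(e\cdot e')+\tau(e,e')\\
&+\frac12\big[(e'\cdot p)\tau(e,p)-(e\cdot p')\tau(p,e')\big]+\tau(p,p)\Big[\frac{e_ne'_{\bar n}}{2u}+\frac{e_{\bar n}e'_n}{2w}-e\cdot e'\Big].
\end{aligned}
$$

The full amplitude is

$$
\mathcal M=16\mathcal M_1-\mathcal M_2+18\mathcal M_3=18(\mathcal M_1+\mathcal M_3)-(2\mathcal M_1+\mathcal M_2).
$$

**Components.** In the frames of Section 2,

$$
\begin{aligned}
e_n&=\tfrac u\sigma\big(\tfrac\nu rX-Z\big),& e_{\bar n}&=\tfrac w\sigma\big(\tfrac\nu rX+Z\big),&\boldsymbol e_T&=(X/r,\,Y),\\
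e'_n&=-\tfrac w\sigma\big(\tfrac\nu rX'+Z'\big),& e'_{\bar n}&=-\tfrac u\sigma\big(\tfrac\nu rX'-Z'\big),&\boldsymbol e'_T&=(X'/r,\,Y').
\end{aligned}
$$

The remaining products are $e\cdot e'=\frac12(e_ne'_{\bar n}+e_{\bar n}e'_n)-\boldsymbol e_T\cdot\boldsymbol e'_T$, $\;e\cdot p'=e_n+e_{\bar n}$ and $e'\cdot p=e'_n+e'_{\bar n}$.

In the decomposition (2), $a\cdot b$ contributes $-1$ to $S$. A product $v_av'_b$ contributes

$$
(S,P,T_1,T_2)=\tfrac12\big(v_xv'_x+v_yv'_y,\;\;v_xv'_y-v_yv'_x,\;\;v_xv'_x-v_yv'_y,\;\;v_xv'_y+v_yv'_x\big).
$$

Substituting, and writing $H=XX'-r^2YY'$, we obtain:

| | $\mathcal M_1+\mathcal M_3$ | $2\mathcal M_1+\mathcal M_2$ |
|---|---|---|
| $S$ | $\frac12r^2z^2\Lambda-\frac12r\nu z(XZ)_+$ | $\kappa[\frac12r^2h\Lambda+\nu^2YY'+ZZ'-r\nu z(XZ)_+]$ |
| $P$ | $\frac12rz(XY)_-$ | $\kappa[rz(XY)_--\nu(ZY)_-]$ |
| $T_1$ | $\frac12H-\nu^2z^2\Lambda-r\nu z(XZ)_+$ | $H+\kappa[H-\frac12\nu^2h\Lambda-r\nu z(XZ)_+]$ |
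| $T_2$ | $\frac12r(XY)_+-\nu z(ZY)_+$ | $r(XY)_++\kappa[r(XY)_+-\nu z(ZY)_+]$ |

Eighteen times the first column minus the second gives Eq. (9).

## Appendix B. Proof of the bounds

Let $t=r^2\in(0,1]$. At $z=0$, Eq. (10) gives

$$
4\tilde F_2=3t^4+16t^2(1-t)\le7t,\qquad 4F_1=256+480t+83t^2-38t^3+6t^4\ge736\,t .
$$

Thus $\tilde F_2/F_1<0.01$, which is the first bound in Eq. (11).

For $|\Delta y|\le1$, we have $z^2\le0.214$, $\kappa\le1.55t$ and $6.45\le A\le8$. From Eq. (9),

$$
\tilde F_4=A^2(1+t)^2+(1-t)^2(3E^2-2AE)+2(1-t^2)z^2B^2 .
$$

Since $3E^2-2AE\ge-A^2/3$ and $B/A\ge9/4$,

$$
\tilde F_4/A^2\ge\tfrac23(1+4t+t^2)+10(1-t^2)z^2 .
$$

The three terms of $\tilde F_2$ in Eq. (10) are bounded as follows.

- $F_2\le-t^2z^2(135-270z^2)+\frac34h^2$, so that $F_2/A^2\le-1.2\,t^2z^2+0.027$.
- $C=A+1$, so that $4tz^2C^2/A^2\le5.34\,tz^2$.
- $t^2(1-t)\le4/27$, so that $4\kappa^2\nu^2/A^2\le0.035$.

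Combining these,

$$
(\tilde F_4-4\tilde F_2)/A^2\ge0.41+\tfrac83t+\tfrac23t^2+z^2(10-21.36\,t-5.2\,t^2).
$$

The right-hand side is linear in $z^2$ and positive at $z^2=0$. At $z^2=0.214$ it is at least $2.55-1.91t-0.45t^2\ge0.19$. Hence $\tilde F_4>4\tilde F_2$, and the sum rule in Eq. (7) gives the second bound in Eq. (11).

Finally, split $\beta_4$ into its first three terms and the rest. For $z^2\le4/27$, these parts lie in $[-54,64]$ and $[-10,1]$. For $4/27\le z^2\le0.214$, they lie in $[-92,-53]$ and $[0,6]$. In both cases $|\beta_4|\le92$. Using $\nu^4=(1-r)^2(1+r)^2$,

$$
\frac{G_4}{|F_4|}=\frac{A^2}{16|\beta_4|}\left(\frac{1+r}{1-r}\right)^2\ge\frac1{36}\left(\frac{1+r}{1-r}\right)^2,
$$

which is Eq. (14).
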